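\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}[2]{TC^{#1,#2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}

\title{Effective topological complexity of spheres with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the effective topological complexity, at every stage, of every continuous action on a sphere of a compact Lie group with central identity component. This includes all finite groups and all tori. The formula extends to all compact Lie groups when the singular set is small, and it fails for an action of $SU(2)$ on $S^6$. We also extend the cohomological lower bound of B\l aszczyk and Kaluba to arbitrary coefficients, and disprove both directions of their proposed description of spaces of effective topological complexity one.
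\end{abstract}

\section{Introduction}

A robot with configuration space $X$ needs a rule assigning a path to every pair of states. Farber's topological complexity $TC(X)$ is the number of continuous rules needed to cover all pairs \cite{Farber}. If a group $G$ acts on $X$ and states in the same orbit are interchangeable, the robot may also leap within an orbit. Allowing $k-1$ leaps, B\l aszczyk and Kaluba \cite{BK} obtained a non-increasing sequence of invariants $\TC{G}{k}(X)$. Its limit $\TC{G}{\infty}(X)$ is the \textit{effective topological complexity} of $X$.

They proved a lower bound for finite $G$, with coefficients in which $|G|$ is invertible. They also computed $\TC{G}{\infty}$ for cellular actions of $\Z/p$ on spheres, apart from two families of non-linear involutions. Later work treats free actions on surfaces (Cadavid-Aguilar--Gonz\'alez \cite{CG}) and orbit maps that are fibrations or have sections (B\l aszczyk--Espinosa Baro--Viruel \cite{BEV}); see the survey \cite{Grant}. As far as we know, the computation for spheres has not been improved. It already takes a new turn for the circle group.

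\begin{example}
Let $S^1$ rotate $S^2$ about an axis. Every state can leap to a fixed meridian, so the complexity drops from $3$ to $1$, although the action preserves orientation. On the other hand, let $S^1$ act on $S^4\subseteq\mathbb{C}^2\oplus\mathbb{R}$ by scalars in $\mathbb{C}^2$. We will see that no number of leaps lowers the complexity of this sphere.
\end{example}

Call a subgroup a \textit{reflection subgroup} if it is $\Z/2$ with a fixed set of codimension one, or a circle with a fixed set of codimension two. Our main result (Theorem \ref{thm:main}) concerns any continuous effective action on $S^n$ of a compact Lie group $G$ whose identity component is central. It states that
\[
\TC{G}{\infty}(S^n)=\begin{cases}
1, & \text{$G$ contains a reflection subgroup,}\\
3, & \text{it does not, $n$ is even and $G$ preserves orientation,}\\
2, & \text{otherwise,}
\end{cases}
\]
and it gives every $\TC{G}{k}(S^n)$ as well. The action need not be linear, smooth or cellular. The formula holds for every compact Lie group if the singular set is small (Proposition \ref{prop:generic}), but without such a restriction it is false (Proposition \ref{prop:SU2}). We do not determine the invariant for all of the remaining actions.

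The proof uses a lower bound valid for any group and any coefficients (Theorem \ref{thm:lower}). In Section \ref{sec:closing} we show that neither of the conditions ``$\TC{G}{\infty}(X)=1$'' and ``$X/G$ is contractible'' implies the other, and that $\TC{G}{k}(X)$ can have arbitrarily large drops arbitrarily late. Both questions were raised in \cite[Section 7.2]{BK}.

\section{Preliminaries}

All spaces with a group action are metrizable. Cohomology is \v{C}ech cohomology, and $H^*_c$ denotes compact supports. We write $\dim_\Lambda$ for cohomological dimension over $\Lambda$, with $\dim_\Lambda\emptyset=-1$. It is monotone, satisfies the sum theorem for countably many closed sets, and $\dim_\Q\leq\dim_\Z$. See \cite{Sheaf} for these notions.

\subsection{Effective topological complexity}

For a $G$-space $X$, let $\daleth(X)=\{(x,y)\in X\times X\mid Gx=Gy\}$. Let $\mathcal{P}_k(X)$ be the space of $k$-tuples of paths $(\gamma_1,\ldots,\gamma_k)$ with $(\gamma_i(1),\gamma_{i+1}(0))\in\daleth(X)$ for $i<k$. Sending a tuple to $(\gamma_1(0),\gamma_k(1))$ defines a fibration $\pi_k\colon\mathcal{P}_k(X)\to X\times X$. A local section of $\pi_k$ is a \textit{$(G,k)$-motion planner}, and $\TC{G}{k}(X)$ is the least number of open sets with such planners that cover $X\times X$. As in \cite{BK}, the invariants are non-reduced. Thus $\TC{G}{1}=TC$, and $TC(S^n)$ is $2$ for odd $n$ and $3$ for even $n$.

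Call a pair of maps $f,f'\colon Y\to X$ a \textit{leap} if $(f,f')(Y)\subseteq\daleth(X)$. Write $f\sim_k f'$ if $f$ is joined to $f'$ by $k$ homotopies separated by $k-1$ leaps. An open set $W\subseteq X\times X$ admits a $(G,k)$-motion planner precisely when the projections satisfy $\pr_1|_W\sim_k\pr_2|_W$. The following observation underlies \cite[Proposition 5.7]{BK}; compare \cite[Section 3]{BEV}.

\begin{lemma}\label{lem:one}
Let $X$ be path-connected. If there is a leap $(f,f')$ with $f\simeq\id_X$ and $f'$ null-homotopic, then $\TC{G}{3}(X)=1$. If $\TC{G}{k}(X)=1$, then $\id_X\sim_k c$ for a constant map $c$.
\end{lemma}

\begin{proof}
The homotopies $\pr_1\simeq f\pr_1$, $f'\pr_1\simeq f'\pr_2$ and $f\pr_2\simeq\pr_2$ are separated by leaps. For the second claim, restrict a planner to $X\times\{x_0\}$.
\end{proof}

\subsection{Fixed sets in spheres}

We recall the classical results of Smith theory; see \cite[Chapters III--V]{Borel} and \cite[Chapter III]{Bredon}.

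\begin{theorem}\label{thm:smith}
Let $H=\Z/p$ with $p$ prime, or $H=S^1$, act continuously and non-trivially on $S^n$. Put $\Lambda=\Z/p$ or $\Lambda=\Z$, respectively. For some $-1\leq r<n$, the fixed set is an $r$-dimensional cohomology manifold over $\Lambda$ with the $\Lambda$-cohomology of $S^r$. If $H=S^1$, then $n-r$ is even.
\end{theorem}

We call $n-r$ the \textit{codimension} of the fixed set; this is the meaning of the term in the definition of a reflection subgroup. We also use Newman's theorem \cite[Section III.9]{Bredon}: a periodic homeomorphism of a connected manifold that fixes a non-empty open set pointwise is the identity.

\section{A lower bound for $\TC{G}{\infty}$}

Let $\Lambda$ be a commutative ring. For $u\in H^*(X;\Lambda)$ put $\bar u=\pr_1^*u-\pr_2^*u$.

\begin{definition}
Let $\E^*(X;\Lambda)$ consist of those $u\in H^*(X;\Lambda)$ for which $\bar u$ restricts to zero on $\daleth(X)$.
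\end{definition}

Classes vanishing on $\daleth(X)$ were used for free actions in \cite{CG}, under the name of effective zero-divisors. For non-free actions they need not survive a second leap. Those of the form $\bar u$ do.

\begin{theorem}\label{thm:lower}
Let $G$ be any topological group. If $u_1,\ldots,u_m\in\E^*(X;\Lambda)$ and $\bar u_1\cdots\bar u_m\neq0$, then $\TC{G}{\infty}(X)>m$.
\end{theorem}

\begin{proof}
If $f\sim_k f'$ and $\lambda_1,\ldots,\lambda_{k-1}$ are the leaps involved, viewed as maps to $\daleth(X)$, then for every $u\in H^*(X;\Lambda)$
\begin{equation}\label{eq:sum}
f^*u-(f')^*u=\sum_{j=1}^{k-1}\lambda_j^*\bar u.
\end{equation}
Hence each $\bar u_i$ vanishes on every open set with a $(G,k)$-motion planner. If $m$ such sets covered $X\times X$, the product $\bar u_1\cdots\bar u_m$ would be zero.
\end{proof}

The algebra $\E^*(X;\Lambda)$ contains the image of $H^*(X/G;\Lambda)$ and is contained in $H^*(X;\Lambda)^G$. If $G$ is finite and $\Lambda$ is a field in which $|G|$ is invertible, all three coincide with $H^*(X/G;\Lambda)$, and we recover \cite[Theorem 4.1]{BK}. The next result supplies classes in the other characteristics.

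\begin{proposition}\label{prop:nil}
Let $G$ be finite, and suppose that the isotropy groups of $X$ have at most $\ell$ different orders.
\begin{enumerate}
\item[\textnormal{(1)}] If $u\in H^*(X;\Z/p)^G$ is homogeneous and $p^s\geq\ell$, then $u^{p^s}\in\E^*(X;\Z/p)$.
\item[\textnormal{(2)}] If $f\sim_k f'$, then every product of $(k-1)(\ell-1)+1$ classes of the form $f^*u-(f')^*u$, with $u\in H^*(X;\Lambda)^G$, is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be invariant, and let $X_m=\{x\mid |G_x|=m\}$. For a subgroup $H$ of order $m$, the set of points with isotropy group $H$ is $X^H\cap X_m$. These sets form a finite closed partition of $X_m$. Over each of them, $\daleth(X)$ is the disjoint union of the closed graphs $\{(x,gx)\}$, $gH\in G/H$, and $\bar u$ vanishes on each graph. So $\bar u$ vanishes on the part of $\daleth(X)$ over $X_m$, and by tautness on a neighbourhood of it. At most $\ell$ of these parts cover $\daleth(X)$. Therefore any product of $\ell$ classes $\bar u$, with $u$ invariant, vanishes on $\daleth(X)$.

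Now (1) follows from $\overline{u^{p^s}}=\bar u^{p^s}$. For (2), expand the product using \eqref{eq:sum}. Every term has at least $\ell$ factors coming from the same leap.
\end{proof}

\section{Calculations of $\TC{G}{k}$ for spheres}

Throughout this section $n\geq1$, and $G$ acts continuously and effectively on $S^n$. Dividing out the kernel of an action changes neither its orbits nor the invariants. Write $\varepsilon(g)=\pm1$ for the degree of $g\in G$.

\subsection{Degrees of leaps}

Here $G$ is any topological group. The \textit{bidegree} of a leap $f,f'\colon S^n\to S^n$ is $(\deg f,\deg f')$.

\begin{lemma}\label{lem:degrees}
\begin{enumerate}
\item[\textnormal{(1)}] If there is a leap of bidegree $(1,-1)$, for instance if $\varepsilon$ is non-trivial, then $\TC{G}{2}(S^n)\leq2$.
\item[\textnormal{(2)}] $\TC{G}{\infty}(S^n)=1$ if and only if there is a leap of bidegree $(1,0)$. In this case $\TC{G}{3}(S^n)=1$ and $\TC{G}{2}(S^n)\leq2$.
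\item[\textnormal{(3)}] $\TC{G}{2}(S^n)=1$ if and only if the action is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $n$ is even. Let $(f,f')$ be the leap. On $\{y\neq-x\}$ we have $\pr_1\simeq\pr_2$. On $\{y\neq x\}$ we have $\pr_1\simeq f\pr_1$ and $f'\pr_1\simeq-\pr_1\simeq\pr_2$.

(2) Let $\daleth_0$ be the path component of $\daleth(S^n)$ containing the diagonal. The bidegrees of maps $S^n\to\daleth_0$ form a subgroup of $\Z^2$, the image of $\pi_n(\daleth_0)$. It contains $(1,1)$, so it equals $\{(a,b)\mid a\equiv b \bmod d\}$ for some $d\geq0$. Given any leap $(f,f')$, choose $g\in G$ so that $f$ and $gf'$ agree at one point. Then $(f,gf')$ maps into $\daleth_0$, whence $\deg f\equiv\pm\deg f'\bmod d$.

If $\TC{G}{\infty}(S^n)=1$, Lemma \ref{lem:one} now gives $d=1$, so the bidegrees $(1,0)$ and $(1,-1)$ both occur. Conversely, a leap of bidegree $(1,0)$ gives $\TC{G}{3}(S^n)=1$ by the same lemma.

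(3) A global section of $\pi_2$ is the same as a deformation of $S^n\times S^n$ into $\daleth(S^n)$. A map of degree one is onto, so this exists exactly when $\daleth(S^n)=S^n\times S^n$.
\end{proof}

\subsection{Actions with reflection subgroups}

The cross-sections built in the next proof are classical in the theory of transformation groups. We include the argument since the actions may be wild.

\begin{proposition}\label{prop:reflection}
If $G$ contains a reflection subgroup, then $\TC{G}{3}(S^n)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:one}, it suffices to find a non-surjective map $\varphi\colon S^n\to S^n$ with $\varphi(x)\in Gx$ for all $x$.

Suppose first that an element $\tau$ of prime order has a fixed set $F$ of codimension one. By Alexander duality, $S^n\setminus F$ has two components $A$ and $B$. If $\tau$ preserved them, the map equal to $\tau$ on $A$ and to the identity elsewhere would contradict Newman's theorem. So $\tau$ interchanges $A$ and $B$. Take $\varphi=\id$ on $A\cup F$ and $\varphi=\tau$ on $B\cup F$.

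Now let $S\subseteq G$ be a circle with a fixed set $F$ of codimension two. We claim that $S$ acts freely on $Y=S^n\setminus F$. Let $F_p\supseteq F$ be the fixed set of $\Z/p\subseteq S$. Its codimension is at most two. It is not one, because the connected group $S$ preserves each component of $S^n\setminus F_p$. For $n\geq3$, a proper closed subset of the connected cohomology $(n-2)$-manifold $F_p$ has trivial $H^{n-2}(-;\Z/p)$, so $F_p=F$. For $n=2$ both sets consist of two points, and for $n=1$ both are empty. This proves the claim.

Thus $Y\to Y/S$ is a principal bundle \cite[Section II.5]{Bredon}. Its base embeds locally in $Y$, so it is finite-dimensional. By Alexander duality, $Y$ has the integral cohomology of a circle. The Gysin sequence then gives $H^i(Y/S;\Z)\cong H^{i+2}(Y/S;\Z)$ for $i\geq1$, and so $H^2(Y/S;\Z)=0$. Hence the bundle is trivial, and there is an equivariant map $\theta\colon Y\to S$. Put $\varphi(x)=\theta(x)^{-1}x$ on $Y$ and $\varphi(x)=x$ on $F$. This map is continuous, as fixed points have arbitrarily small invariant neighbourhoods, and it misses $\theta^{-1}(-1)$.
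\end{proof}

\subsection{Actions without reflection subgroups}

Let $G$ be a compact Lie group with identity component $K$. In this subsection coefficients are rational unless indicated. The Pontryagin algebra $H_*(K)$ is exterior. Let $e$ be the largest degree of a generator, with $e=0$ if $K$ is trivial. For example, $e=1$ for a non-trivial torus and $e=3$ for $SU(2)$.

Let $C$ be the group of orientation-preserving elements that centralize $K$, and put $N=KC$. This is an open normal subgroup of $G$. The identity component of $C$ is a central torus contained in $K$. A central extension of a group of order $m$ by a torus is induced from an extension by the $m$-torsion of the torus. So some finite subgroup $\Phi\subseteq C$ meets every component of $C$, and $N=K\Phi$. Set
\[
U=\{x\in S^n\mid \text{$G_x$ is finite and contained in $N$}\}.
\]
This set is invariant, and it is open by the slice theorem. We call its complement the \textit{singular set}.

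The action $\mu\colon K\times U\to U$ makes $H^*_c(U)$ a module over $H_*(K)$, by applying $\mu^*$ and taking the slant product. An element of $H_i(K)$ lowers degrees by $i$. Let $\alpha\in H^n(S^n)$ be the fundamental class. If $U$ is non-empty and connected, let $\alpha_U\in H^n_c(U)$ be the class that maps to $\alpha$.

\begin{lemma}\label{lem:key}
Suppose that $U$ is non-empty and connected, and that $\xi\alpha_U=0$ for all $\xi\in H_i(K)$ with $1\leq i\leq e$. Then for $2\leq k\leq\infty$
\begin{equation}\label{eq:value}
\TC{G}{k}(S^n)=\begin{cases}
3, & \text{$n$ is even and $G$ preserves orientation,}\\
2, & \text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from $\TC{G}{k}\leq TC$ and Lemma \ref{lem:degrees}(1). We prove the lower bounds in three steps.

\textit{Step 1.} We show that $\pr_1^*\alpha_U=\pr_2^*\alpha_U$ in $H^n_c(R)$, where
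\[ R=\{(x,y)\in U\times U\mid y\in Nx\}. \]
The generators of $H_*(K)$ annihilate $\alpha_U$, hence so do all elements of positive degree. This means that $\mu^*\alpha_U=1\times\alpha_U$. Since $\Phi$ centralizes $K$, the group $K$ acts on $\bar U=U/\Phi$, with finite isotropy groups. Denote this action by $\bar\mu$. The class $\alpha_U$ is $\Phi$-invariant, so by transfer it is the pullback of some $\beta\in H^n_c(\bar U)$. The transfer also shows that $H^*_c(K\times\bar U)\to H^*_c(K\times U)$ is injective. Thus $\bar\mu^*\beta=1\times\beta$.

Let $\bar R=\{(x,y)\in\bar U\times\bar U\mid y\in Kx\}$, and consider
\[ \psi\colon K\times\bar U\to\bar R,\qquad \psi(g,x)=(x,gx). \]
Both spaces are proper over $\bar U$. On the fibre over $x$, the map $\psi$ is $K\to K/K_x$. This is a rational cohomology isomorphism, because $K$ is connected and $K_x$ is finite. Comparing Leray spectral sequences over $\bar U$, we see that $\psi^*$ is an isomorphism on $H^*_c$. Since
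\[ \psi^*(\pr_1^*\beta-\pr_2^*\beta)=1\times\beta-\bar\mu^*\beta=0, \]
we get $\pr_1^*\beta=\pr_2^*\beta$ on $\bar R$. Pulling back along the proper map $R\to\bar R$ completes the step.

\textit{Step 2.} The isotropy groups of $U$ lie in $N$. Therefore $\daleth(U)$ is the disjoint union of the finitely many closed sets $(1\times g)R$, $gN\in G/N$. By Step~1,
\begin{equation}\label{eq:sign}
\pr_2^*\alpha_U=\varepsilon(g)\pr_1^*\alpha_U\quad\text{on }(1\times g)R.
\end{equation}
The open subset $\daleth(U)$ of $\daleth(S^n)$ is the preimage of $U$ under either projection. Hence $\pr_i^*\alpha$ is the image of $\pr_i^*\alpha_U$ under $H^n_c(\daleth(U))\to H^n(\daleth(S^n))$. If $G$ preserves orientation, it follows that $\alpha\in\E^n(S^n;\Q)$. For even $n$ we have $\bar\alpha^2=-2\,\alpha\times\alpha\neq0$, and Theorem \ref{thm:lower} gives $\TC{G}{\infty}(S^n)\geq3$.

\textit{Step 3.} In general, let $f,f'\colon S^n\to S^n$ be a leap. The open set $V=f^{-1}(U)=(f')^{-1}(U)$ splits into disjoint open sets $V^+$ and $V^-$, according to the sign $\varepsilon(g)$ of the piece $(1\times g)R$ in which $(f,f')$ takes its value. The proper maps $f\colon V^\pm\to U$ have integer degrees $a^\pm$, since $U$ is a connected oriented manifold. By \eqref{eq:sign},
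\[ \deg f=a^++a^-,\qquad \deg f'=a^+-a^-. \]
So no leap has bidegree $(1,0)$, and $\TC{G}{\infty}(S^n)\geq2$ by Lemma \ref{lem:degrees}(2).
\end{proof}

\begin{proposition}\label{prop:generic}
Let $G$ be any compact Lie group. If $\dim_\Q(S^n\setminus U)\leq n-e-2$, then \eqref{eq:value} holds for $2\leq k\leq\infty$.
\end{proposition}

\begin{proof}
By Alexander duality, $U$ is non-empty and connected. The hypothesis forces $e<n$. For $1\leq i\leq e$, the group $H_c^{n-i}(U)$ lies in an exact sequence between $H^{n-i-1}(S^n\setminus U)=0$ and $H^{n-i}(S^n)=0$. Apply Lemma \ref{lem:key}.
\end{proof}

When $K$ is central, no assumption on the singular set is needed.

\begin{proposition}\label{prop:central}
If $K$ is central in $G$ and $G$ contains no reflection subgroup, then \eqref{eq:value} holds for $2\leq k\leq\infty$.
\end{proposition}

\begin{proof}
Here $K$ is a torus and $N=\ker\varepsilon$. An infinite isotropy group contains a circle, and a finite one outside $N$ has even order. So every point of $S^n\setminus U$ is fixed by an involution. Since $K$ is central, each component of $G$ contains only finitely many involutions. Their fixed sets have codimension at least two, so $\dim_{\Z/2}(S^n\setminus U)\leq n-2$. By Alexander duality, $U$ is non-empty and connected. If $G$ is finite, Lemma \ref{lem:key} finishes the proof.

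Assume that $K$ is non-trivial. We must show that $\xi\alpha_U=0$ for $\xi\in H_1(K)$. Let $U_0\supseteq U$ be the open set of points with finite isotropy. Its complement is the union of the fixed sets of the countably many circles in $K$. Each has even codimension, different from two. Hence $n\geq3$ and $\dim_\Q(S^n\setminus U_0)\leq n-4$, which gives $H^{n-1}_c(U_0)=0$. With $Z=U_0\setminus U$, the $G$-equivariant connecting map
\begin{equation}\label{eq:onto}
H^{n-2}_c(Z)\longrightarrow H^{n-1}_c(U)
\end{equation}
is therefore onto.

Consider the operator $P=|G/K|^{-1}\sum\varepsilon(g)g^*$, where $g$ runs over representatives of $G/K$. On the cohomology of an invariant locally compact subset it is the projection onto the classes $w$ with $g^*w=\varepsilon(g)w$ for all $g\in G$. Let $x\in Z$. Every point of $Gx$ is fixed by an orientation-reversing element. As $K$ is central, this element fixes the whole component of $Gx$ through that point. So a class $w\in H^*(Gx)$ in the image of $P$ equals $-w$ on every component, and $P=0$ on $H^*(Gx)$.

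The groups $H^*(Gx)$ are the stalks of the Leray sheaves of $Z\to Z/G$. Thus $P$ vanishes on the second page of the Leray spectral sequence, and is nilpotent on $H^{n-2}_c(Z)$. Being idempotent, it is zero there. By \eqref{eq:onto}, it is zero on $H^{n-1}_c(U)$. Finally, $G$ commutes with $K$, so
\[ g^*(\xi\alpha_U)=\xi\,g^*\alpha_U=\varepsilon(g)\,\xi\alpha_U\quad\text{for all } g\in G. \]
Hence $\xi\alpha_U=P(\xi\alpha_U)=0$.
\end{proof}

We can now state the main result. For $G=\Z/p$ it contains \cite[Corollary 5.10]{BK} and settles the cases left open there.

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group with central identity component, for example a finite group or a torus, acting continuously and effectively on $S^n$, $n\geq1$. Then $\TC{G}{k}(S^n)$ is given by the following table.
\begin{center}
\begin{tabular}{@{}llcc@{}}\toprule
\textsc{Reflection subgroup} & \textsc{Action} & $k=2$ & $3\leq k\leq\infty$\\\midrule
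\multicolumn{1}{@{}l}{present} & $n=1$ and $G$ infinite & $1$ & $1$\\
 & otherwise & $2$ & $1$\\\midrule
absent & $n$ even, orientation preserved & $3$ & $3$\\
 & otherwise & $2$ & $2$\\\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The last two rows are Proposition \ref{prop:central}. The first two follow from Proposition \ref{prop:reflection} and Lemma \ref{lem:degrees}. Indeed, the action is transitive exactly when the torus $K$ is transitive, that is, when $n=1$ and $K$ is non-trivial.
\end{proof}

\subsection{An action of $SU(2)$}

It is natural to ask whether Theorem \ref{thm:main} holds for all compact Lie groups. It does not. Let the group $G=SU(2)$ of unit quaternions act on
\[ S^6=\{(v,h)\in\operatorname{Im}\mathbb{H}\oplus\mathbb{H}\mid |v|^2+|h|^2=1\} \]
by $g(v,h)=(gvg^{-1},gh)$. The action is free outside the single orbit $O=\{h=0\}\cong S^2$. It preserves orientation and has no reflection subgroups, so the table would predict the value $3$.

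\begin{proposition}\label{prop:SU2}
For this action, $\TC{G}{k}(S^6)=2$ for $2\leq k\leq\infty$.
\end{proposition}

\begin{proof}
Define $b\colon S^6\to S^3$ by $b(v,h)=h^{-1}\exp(\pi v)h$ for $h\neq0$, and $b=-1$ on $O$. Up to the substitution $h\mapsto\bar h$, this is the generator of $\pi_6(S^3)$ given in \cite{DMR}; see also \cite{ADPR}. It is $G$-invariant, so $f\sim_k f'$ implies $bf\simeq bf'$. By Lemma \ref{lem:one}, $\TC{G}{\infty}(S^6)\geq2$.

For the upper bound we use the fibrewise join, as in \cite{Schwarz} and \cite{GGV}. By \cite[Theorem 3]{Schwarz}, it suffices to find a section of $\pi_2*\pi_2$. The fibre $\Omega S^6*\Omega S^6$ of $\pi_1*\pi_1$ is $10$-connected. Its first homotopy group is infinite cyclic on $\iota*\iota$, where $\iota\colon S^5\to\Omega S^6$ is the bottom cell. So $\pi_1*\pi_1$ has a section over $S^6\vee S^6$. The obstruction to extending it over the $12$-cell is the square of the primary obstruction $\pm\bar\alpha$ of $\pi_1$ \cite[Theorem 1]{Schwarz}, and hence equals $\pm2(\iota*\iota)$.

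Let $L$ be the fibre of $\pi_2$. The inclusion $\mathcal{P}_1(S^6)\to\mathcal{P}_2(S^6)$ sends $\iota$ to a class $\delta\in\pi_5(L)$. By naturality, it remains to prove that $2(\delta*\delta)=0$ in $\pi_{11}(L*L)$. Also by naturality, $\pm\delta$ is the image of $(1,0)$ under the boundary map $\pi_6(S^6\times S^6)\to\pi_5(L)$.

Let $D\subseteq S^6$ be the $3$-disc on which $h$ is real and non-negative. Its boundary is $O$, and the action identifies $G\times(D\setminus O)$ with $S^6\setminus O$. Regard $\daleth(S^6)$ as the subspace of $\mathcal{P}_2(S^6)$ of pairs of constant paths, and put
\[ A=(O\times O)\cup\{(x,x)\mid x\in D\}\subseteq\daleth(S^6). \]
Then $A\subseteq\pi_2^{-1}(D\times D)\simeq L$. Let $\gamma\colon(D^3,\partial D^3)\to(G,1)$ be a characteristic map, and define
\[ \chi\colon D\times D^3\to\daleth(S^6),\qquad\chi(x,y)=(\gamma(y)x,\,x). \]
This sends the boundary of the $6$-disc $D\times D^3$ into $A$. Its first coordinate maps the interior homeomorphically onto $S^6\setminus D$, and its second coordinate lies in $D$. So $\chi$ represents $(\pm1,0)$ in $\pi_6(S^6\times S^6,D\times D)$. Consequently $\delta$ factors, up to homotopy, through a map $\delta_0\colon S^5\to A$.

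The space $A$ is $S^2\times S^2$ with the diagonal coned off, so $\Sigma A\simeq S^3\vee S^5$. Thus $A*A\simeq S^5\vee S^7\vee S^7\vee S^9$. We have $\pi_{11}(S^5)\cong\pi_{11}(S^9)\cong\Z/2$ and $\pi_{11}(S^7)=0$ \cite{Toda}, and Hilton's theorem gives
\[ \pi_{11}(A*A)\cong\Z/2\oplus\Z/2\oplus\Z^2. \]
The map $\delta_0*\delta_0$ factors through $S^5*A\simeq S^8\vee S^{10}$, whose $\pi_{11}$ is finite. So it has finite order, and therefore $2(\delta_0*\delta_0)=0$.
\end{proof}

\begin{remark}
In this example the singular set has dimension $2=n-e-1$. So the bound in Proposition \ref{prop:generic} cannot be raised for $SU(2)$. Linear reflection subgroups show the same for $\Z/2$ and $S^1$.
\end{remark}

\section{Closing comments}\label{sec:closing}

\subsection{Relation of $\TC{G}{\infty}$ and the orbit space}

B\l aszczyk and Kaluba \cite[Section 7.2]{BK} suggested that for a finite group $G$ and a finite-dimensional $G$-CW complex $X$, one has $\TC{G}{\infty}(X)=1$ if and only if $X/G$ is contractible. The problem is discussed further in \cite[Section 4]{BEV}. Both implications fail.

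\begin{proposition}
\begin{enumerate}
\item[\textnormal{(1)}] For each $m$ there is a smooth action of $G=(\Z/2)^m$ on a closed manifold $X$ with $X/G$ contractible and $\TC{G}{\infty}(X)>m$.
\item[\textnormal{(2)}] For the symmetric group $G=\mathfrak{S}_3$ there is a finite $G$-CW complex $X$ with $\TC{G}{\infty}(X)=1$ and $X/G$ not acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The involution $[x:y:z]\mapsto[x:y:-z]$ of $\mathbb{R}P^2$ has a disc as its orbit space. By Proposition \ref{prop:nil}(1) with $\ell=2$, the square of the generator of $H^1(\mathbb{R}P^2;\Z/2)$ lies in $\E^2(\mathbb{R}P^2;\Z/2)$. Take $X=(\mathbb{R}P^2)^m$ with the component-wise action. Pulling this square back from the $m$ factors gives $u_1,\ldots,u_m\in\E^2(X;\Z/2)$ with $\bar u_1\cdots\bar u_m\neq0$. Apply Theorem \ref{thm:lower}.

(2) Let $V$ be the sum of three copies of the standard two-dimensional real representation, and $S^V$ its one-point compactification. Put $X=S^V\wedge M$, where $M=S^2\cup_3e^3$ has the trivial action. Then $X$ is a Moore space with $H_8(X;\Z)=\Z/3$. Since $\pi_9(X)=0$, its self-maps are classified by their effect on $H_8$. A transposition $\tau$ acts there by $-1$. Use the suspension coordinate of $M$ to form the sums
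\[ f=\id+\id+\tau,\qquad f'=\id+\id+\id. \]
Then $(f,f')$ is a leap, $f\simeq\id$, and $f'$ is null-homotopic. So $\TC{G}{3}(X)=1$ by Lemma \ref{lem:one}.

On the other hand, $X/G=(S^V/G)\wedge M$, and $S^V/G$ is the suspension of $S(V)/G$. The quotient $S(V)/(\Z/3)$ is a five-dimensional lens space, and $\tau$ inverts its fundamental group. So $\tau$ acts on its mod $3$ cohomology by $-1$ in degree $2$ and trivially in degree $4$. By transfer, $H^4(S(V)/G;\Z/3)\neq0$. The K\"unneth formula shows that $X/G$ is not acyclic.
\end{proof}

\subsection{The sequence $\TC{G}{k}$}

The same list of problems asks how late the sequence $\TC{G}{k}(X)$ can stabilize and how large its steps can be. There is no bound on either.

\begin{proposition}
For all $k_0,d\geq1$ there are an elementary abelian $2$-group $G$, a finite $G$-CW complex $X$ and $k\geq k_0$ with $\TC{G}{k}(X)-\TC{G}{k+1}(X)\geq d$.
\end{proposition}

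\begin{proof}
Let $m=3k_0$, and let $\Gamma$ be the $1$-skeleton of the cube $[-1,1]^m$. Let $H=(\Z/2)^m$ act on $Y=(S^1)^m\times\Gamma$, with the $i$-th generator conjugating the $i$-th circle and changing the sign of the $i$-th coordinate of $\Gamma$. The isotropy groups have order at most two. Put $X=Y^s$ and $G=H^s$, where $s=(5k_0+1)d$.

Each factor $Y$ has $m$ invariant classes $u\in H^1(Y;\Z/2)$ coming from the circles. The product of all $ms$ resulting classes $\bar u$ on $X\times X$ is non-zero. A $(G,k_0)$-motion planner projects to a chain of leaps in each factor. By Proposition \ref{prop:nil}(2), a product of $k_0$ classes $\bar u$ from one factor therefore vanishes on the domain of any such planner. There are $3s$ disjoint groups of $k_0$ such classes, so $\TC{G}{k_0}(X)\geq3s+1$.

The connected $2s$-dimensional complex $\Gamma^s\times\Gamma^s$ is covered by $2s+1$ open sets with null-homotopic inclusions. Let $W\subseteq X\times X$ be the preimage of one of them. Choose $c_i\in\Gamma$ fixed by the $i$-th generator of $H$. Deform $\pr_1|_W$ so that all its $\Gamma$-coordinates equal $c_1$. A single leap now folds the first circle of every factor onto its upper half. Contract these circle coordinates, move the $\Gamma$-coordinates to $c_2$, and repeat. After $m$ leaps the map is null-homotopic. The same applies to $\pr_2|_W$, so $\TC{G}{2m+1}(X)\leq2s+1$.

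The sequence thus loses at least $s$ in the $5k_0+1$ steps from $k_0$ to $6k_0+1$. One of these steps has size at least $d$.
\end{proof}

\subsection{Open problems}

\begin{itemize}
\item Does Theorem \ref{thm:main} have an analogue for compact Lie groups whose identity component is abelian but not central?
\item For an orthogonal action of a compact Lie group, is $\TC{G}{\infty}(S^n)=1$ exactly when $S^n/G$ is a point or has non-empty boundary? By Lemma \ref{lem:degrees}, this is a question about $\pi_n(\daleth(S^n))$.
\item If $G$ is a finite $p$-group and $X$ is a finite $G$-CW complex, does $\TC{G}{\infty}(X)=1$ imply that $X/G$ is contractible?
\end{itemize}

\small
\begin{thebibliography}{99}

\bibitem{ADPR} U. Abresch, C. Dur\'an, T. P\"uttmann and A. Rigas, \emph{Wiedersehen metrics and exotic involutions of Euclidean spheres}, J. Reine Angew. Math. \textbf{605} (2007), 1--21.

\bibitem{BEV} Z. B\l aszczyk, A. Espinosa Baro and A. Viruel, \emph{On properties of effective topological complexity and effective Lusternik--Schnirelmann category}, arXiv:2402.18524 (2024).

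\bibitem{BK} Z. B\l aszczyk and M. Kaluba, \emph{Effective topological complexity of spaces with symmetries}, Publ. Mat. \textbf{62} (2018), 55--74; arXiv:1510.08724.

\bibitem{Borel} A. Borel et al., \emph{Seminar on Transformation Groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem{Bredon} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Sheaf} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{CG} N. Cadavid-Aguilar and J. Gonz\'alez, \emph{Effective topological complexity of orientable-surface groups}, arXiv:1907.10212 (2019).

\bibitem{DMR} C. E. Dur\'an, A. Mendoza and A. Rigas, \emph{Blakers--Massey elements and exotic diffeomorphisms of $S^6$ and $S^{14}$ via geodesics}, Trans. Amer. Math. Soc. \textbf{356} (2004), 5025--5043.

\bibitem{Farber} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

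\bibitem{GGV} J. Gonz\'alez, M. Grant and L. Vandembroucq, \emph{Hopf invariants for sectional category with an application to topological robotics}, Q. J. Math. \textbf{70} (2019), 1209--1252.

\bibitem{Grant} M. Grant, \emph{Equivariant topological complexities}, arXiv:2402.01540 (2024).

\bibitem{Schwarz} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. \textbf{55} (1966), 49--140.

\bibitem{Toda} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
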